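\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Log{\operatorname{Log}}
\newcommand\eps{\varepsilon}

\begin{document}
\title[A short proof that $\Lambda\le 0.22$]{Transport of the logarithmic derivative under heat flow, and a short proof that the de Bruijn--Newman constant is at most $0.22$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_t$ be the heat flow evolution of the Riemann $\xi$ function, and let $\Lambda$ be the de Bruijn--Newman constant, the first time at which $H_t$ has only real zeroes. The Polymath project proved that $\Lambda\le 0.22$ by combining Platt's verification of the Riemann hypothesis to height $3.06\times 10^{10}$ with an effective Riemann--Siegel approximation to $H_t$ and further large computations.

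We deduce the same bound from the same verification by an argument that can be checked by hand. No approximation to $H_t$ is needed. Instead, we carry an elementary estimate for $\xi'/\xi$ forward in time along the characteristics of the complex Burgers equation, and we confine the non-real zeroes by barriers that come from the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi(s)\coloneqq\frac{s(s-1)}2\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$ be the Riemann $\xi$ function, and put
\begin{equation}\label{hoz}
H_0(z)\coloneqq\frac18\,\xi\Big(\frac{1+iz}2\Big)=\frac18\,\xi\Big(\frac{1-iz}2\Big).
\end{equation}
This is an even entire function of order one. It is real on the real axis, and its zeroes lie in the strip $|\Im z|\le1$. It is the case $t=0$ of the family
$$H_t(z)\coloneqq\int_0^\infty e^{tu^2}\Phi(u)\cos(zu)\,du,\qquad
\Phi(u)\coloneqq\sum_{n=1}^\infty(2\pi^2n^4e^{9u}-3\pi n^2e^{5u})e^{-\pi n^2e^{4u}};$$
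see \cite[\S10.1]{titch}. By theorems of de Bruijn \cite{debr} and Newman \cite{newman}, the times $t$ at which $H_t$ has only real zeroes form a half-line $[\Lambda,\infty)$, and $\Lambda\le\frac12$. The Riemann hypothesis says that $\Lambda\le0$, while Rodgers and Tao \cite{rt} showed that $\Lambda\ge0$. Ki, Kim and Lee \cite{kkl} obtained $\Lambda<\frac12$. The first numerical improvement on $\frac12$ was the main theorem of the Polymath paper \cite{polymath}:

\begin{theorem}[Upper bound]\label{main}
The de Bruijn--Newman constant satisfies $\Lambda\le0.22$.
\end{theorem}

The proof in \cite{polymath} develops an effective Riemann--Siegel approximation to $H_t$. It then uses a computer to exclude zeroes from a barrier near $\Re z=6\times10^{10}$ and from a region to the right of that barrier. It also relies on the following result.

\begin{theorem}[Platt \cite{platt}]\label{platt-thm}
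Every non-trivial zero $\rho$ of $\zeta$ with $|\Im\rho|\le3.06\times10^{10}$ has $\Re\rho=\frac12$.
\end{theorem}

In this paper we derive Theorem \ref{main} from Theorem \ref{platt-thm} using only textbook analysis. The derivation goes through a criterion with a single arithmetic hypothesis.

\begin{theorem}[Upper bound criterion]\label{crit}
Let $T\ge3\times10^{10}$ and $k\ge8$ obey $\sqrt5(k+1)\le\log\frac T{18}$. Suppose that every non-trivial zero $\rho$ of $\zeta$ with $|\Im\rho|\le T$ has $\Re\rho=\frac12$. Then
\begin{equation}\label{tk}
\Lambda\le t_k\coloneqq\int_0^1\frac{du}{V(u)},\qquad\text{where}\quad V(u)\coloneqq2+ku-\frac{8u}{5-u}.
\end{equation}
\end{theorem}

Theorem \ref{platt-thm} allows us to take $k=8.5$, and an elementary integration gives $t_{8.5}<0.22$; see Section \ref{final-sec}.

Informally, the argument runs as follows. A highest zero $x+iy$ of $H_t$ is drawn towards the real axis by its conjugate, which gives de Bruijn's inequality $\frac d{dt}y^2\le-2$. It is also drawn down by all the other zeroes, and their pull can be bounded below in terms of $-\Im\frac{H_t'}{H_t}(x+i\sqrt5)$ (Section \ref{dyn-sec}). At time zero, the Euler product shows that this quantity is at least about $\frac14\log\frac{|x|}{4\pi}-\frac1{\sqrt5-1}$. The key observation is that lower bounds of the shape
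$$-\Im\frac{H_t'}{H_t}(z)\ge A-\frac1{\Im z-1}$$
are preserved along the characteristics of the flow, with no loss (Section \ref{char-sec}). Such a bound is only useful when $|x|$ is large. But the non-real zeroes start in the region $|x|>2T$, and a crude estimate shows that they advance by only $O(\log^4T)$ in the time available (Section \ref{barrier-sec}). We conclude in Section \ref{crit-sec} that $u=y^2$ obeys $\frac{du}{dt}\le-V(u)$, so that it reaches zero by time $t_k$.

\subsection{Earlier work}

Platt and Trudgian \cite{pt} verified the Riemann hypothesis to height $3\times10^{12}$, and deduced $\Lambda\le0.2$ from computations tabulated in \cite{polymath}. A number of recent preprints report smaller bounds, some of them conditional; see \cite{planat,planat2,pr,hb}, and the survey table in \cite{pr}. As far as we know, all of these arguments use effective approximations to $H_t$ together with machine computations beyond the verification of the Riemann hypothesis. Our aim is simplicity, and we do not compete with their constants.

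The closest work is that of Planat \cite{planat}. Our Lemma \ref{speed}, including the height $\sqrt5$, is a case of his Theorem 2.1 and Proposition 2.3. According to \cite{planat}, a manuscript of Gordon also exploits the density of zeroes through the logarithmic derivative. The equation of motion of a zero appears in Csordas, Smith and Varga \cite{csv}. The Hermite description of a repeated zero, the use of a barrier, and the first-contact argument come from \cite[\S3]{polymath}. Propagation of real zeroes behind a fixed, numerically certified barrier is used in \cite{pr}. We reprove everything that we need from these sources.

Burgers characteristics are a known tool for the heat flow of polynomials of large degree \cite{hh,hhjk}. Integrating an error term against the height of a characteristic is a device from random matrix theory; see for instance \cite{vsw}. What we believe to be new is the use of these ideas in Lemma \ref{char} to dispense with approximations to $H_t$, and the replacement of the barrier computation by Proposition \ref{confine}.

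\section{Notation}

We write $z=x+iy$, and similarly $z_j=x_j+iy_j$. Zeroes are counted with multiplicity. The principal logarithm is denoted $\Log$.

Call $f$ \emph{admissible} if it is an even entire function of order less than two, not identically zero, real on $\R$, with all its zeroes in the strip $|y|\le1$. For such $f$ and $t\ge0$ we set
\begin{equation}\label{flow}
f_t(z)\coloneqq\frac1{\sqrt\pi}\int_\R f(z+2i\sqrt t\,v)e^{-v^2}\,dv,\qquad
m_t\coloneqq\frac{f_t'}{f_t},\qquad P_t\coloneqq-\Im m_t.
\end{equation}
The operation $f\mapsto f_t$ sends $\cos(zu)$ to $e^{tu^2}\cos(zu)$. So by Fubini's theorem, $f_t=H_t$ when $f=H_0$.

Hadamard's theorem, applied to $f(\sqrt z)$, gives
\begin{equation}\label{had}
f(z)=cz^{2r}\prod_{\pm z_j\ne0}\Big(1-\frac{z^2}{z_j^2}\Big),
\end{equation}
with one factor for each pair $\pm z_j$ of non-zero zeroes. Moreover $\sum_{z_j\neq0}|z_j|^{-\beta}<\infty$ for some $1\le\beta<2$. Consequently
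\begin{equation}\label{major}
|cz^{2r}|\prod_{\pm z_j\neq0}\Big(1+\frac{4|z|^2}{|z_j|^2}\Big)\le C\exp(C|z|^\beta)
\end{equation}
for some $C$. We will twice use the following consequence of dominated convergence: if entire functions $f^{(N)}$ are bounded in magnitude by \eqref{major} and tend to $f$ locally uniformly, then $f^{(N)}_t\to f_t$ locally uniformly.

From \eqref{had} we also have
\begin{equation}\label{sums}
m_0(z)=\sum_j\frac1{z-z_j},\qquad P_0(z)=\sum_j\frac{y-y_j}{|z-z_j|^2}.
\end{equation}
Here $j$ runs over all the zeroes, and opposite zeroes are grouped in the first sum. Note that $P_0\ge0$ for $y>1$.

\section{Motion of the zeroes}\label{dyn-sec}

We first record the standard properties of the flow. In particular, they allow us to use \eqref{sums} at any time $t\ge0$.

\begin{lemma}[Basic properties]\label{basic}
Let $f$ be admissible. Then $f_t(z)$ extends to an entire function of $(t,z)$ with $\partial_tf_t=-f_t''$. For $t,t'\ge0$ the function $f_t$ is admissible, and $(f_t)_{t'}=f_{t+t'}$.
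\end{lemma}

\begin{proof}
By \eqref{major}, the integral in \eqref{flow} is entire in $(\sqrt t,z)$ and has order less than two in $z$. It is even in $\sqrt t$ and in $z$, and it is real when $z$ is real and $t\ge0$. Its Taylor expansion in $t$ is $f_t=\sum_{l\ge0}(-t)^lf^{(2l)}/l!$. This gives the differential equation, and then the identity $(f_t)_{t'}=f_{t+t'}$ by comparing Taylor coefficients in $t'$. If some $f_t$ vanished identically, then so would all its time derivatives, and hence so would $f$.

It remains to locate the zeroes. Let $p$ be a non-constant polynomial with zeroes in the strip $|y|\le1$. Outside the strip we have $\Im\frac{p'}p\ne0$, so for real $a$ the zeroes of $p+ap'$ are again in the strip. By Hurwitz's theorem the same is true of
$$p_t=\lim_{n\to\infty}\big(1+\sqrt{t/n}\,\partial_z\big)^n\big(1-\sqrt{t/n}\,\partial_z\big)^np.$$
Apply this to the partial products of \eqref{had}, and use Hurwitz's theorem once more.
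\end{proof}

\begin{lemma}[Splitting of a zero]\label{split}
Let $f$ be admissible, let $t\geq0$, and let $z_0$ be a zero of $f_t$ of order $n$.
\begin{itemize}
\item[(i)] If $z_0$ is real, then it has a neighbourhood in which $f_{t+\eps^2}$ has only real zeroes for all small $\eps>0$.
\item[(ii)] If $n\ge2$, then there is $c>0$ such that $f_{t-\eps^2}$ has a zero with imaginary part at least $y_0+c\eps$ for all small $\eps>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand in a Taylor series in both variables and use $\partial_t=-\partial_z^2$. As $\eps\to0$ we obtain, locally uniformly in $w$,
$$\frac{f_{t\pm\eps^2}(z_0+\eps w)}{\eps^n}\to\frac{f_t^{(n)}(z_0)}{n!}Q_\pm(w),\qquad
Q_\pm(w)\coloneqq\sum_{0\le l\le n/2}\frac{(\mp1)^l\,n!}{l!\,(n-2l)!}w^{n-2l}.$$
Up to scaling, $Q_+$ is the Hermite polynomial of degree $n$. It therefore has $n$ simple real roots, placed symmetrically about $0$. In case (i), it follows that $f_{t+\eps^2}$ changes sign $n$ times near $z_0$. By Rouch\'e's theorem this accounts for all its zeroes in a small fixed disc. In case (ii), the identity $Q_-(iw)=i^nQ_+(w)$ shows that $Q_-$ has a root on the positive imaginary axis, and Hurwitz's theorem gives the claim.
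\end{proof}

\begin{lemma}[Descent of a highest zero; cf.\ \cite{planat}]\label{speed}
Let $f$ be admissible and $t\ge0$. Let $z=x+iy$ be a simple zero of $f_t$ with $y>0$, and suppose that no zero of $f_t$ has larger imaginary part. Then $z$ moves smoothly for nearby times, and at time $t$ the quantity $u=y^2$ obeys
$$\frac{du}{dt}\le-2-\frac{4u}{\sqrt5}P_t(x+i\sqrt5)+\frac{8u}{5-u}.$$
\end{lemma}

\begin{proof}
Let $\sum^*$ denote a sum over the zeroes $z_j$ of $f_t$ other than $z$ and $\bar z$, and put
$$S(h)\coloneqq\frac1h\sum\nolimits^*\frac{h-y_j}{(x-x_j)^2+(h-y_j)^2}.$$
The implicit function theorem and \eqref{had} give
$$\frac{dz}{dt}=\frac{f_t''(z)}{f_t'(z)}=\frac2{z-\bar z}+2\sum\nolimits^*\frac1{z-z_j}.$$
Taking imaginary parts, we find $\frac{du}{dt}=-2-4uS(y)$. By \eqref{sums} we also have
$$S(\sqrt5)=\frac{P_t(x+i\sqrt5)}{\sqrt5}-\frac2{5-u}.$$
So it suffices to show that $S(y)\ge S(\sqrt5)$. Averaging each term of $S(h)$ with the term of the conjugate zero gives
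$$S(h)=\sum\nolimits^*\frac{D_j(h)}{D_j(h)^2+c_j},\qquad D_j(h)\coloneqq(x-x_j)^2+h^2-y_j^2,\quad c_j\coloneqq4(x-x_j)^2y_j^2.$$
Write $D=D_j(y)$ and $E=D_j(\sqrt5)$. Since $|y_j|\le y\le1$, we have $E\ge D\ge(x-x_j)^2$ and $E\ge4\ge4y_j^2$. Thus $DE\ge c_j$, and
\[\frac D{D^2+c_j}-\frac E{E^2+c_j}=\frac{(E-D)(DE-c_j)}{(D^2+c_j)(E^2+c_j)}\ge0.\qedhere\]
\end{proof}

\section{Transporting the logarithmic derivative}\label{char-sec}

The next lemma is our substitute for the Riemann--Siegel approximation.

\begin{lemma}[Transport]\label{char}
Let $f$ be admissible, let $t\ge0$, and let $y>1$. Then for each $z=x+iy$ there is a point $z_0=x_0+iy_0$ with $y_0\ge y$ such that
\begin{align}
|m_t(z)-m_0(z_0)|&\le\frac1{y-1}-\frac1{y_0-1},\label{char1}\\
|z-z_0|&\le2t\Big(|m_0(z_0)|+\frac1{y-1}\Big).\label{char2}
\end{align}
\end{lemma}

\begin{proof}
Above the strip, the heat equation for $f_s$ turns into the Burgers equation
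$$\partial_sm_s+2m_sm_s'=-m_s''.$$
Solve $\gamma'(s)=2m_s(\gamma(s))$ backwards in time from $\gamma(t)=z$, and put $\eta\coloneqq\Im\gamma$. Then $\eta'=-2P_s(\gamma)\le0$, so $\eta(s)\ge y$ for $s\le t$. Every zero $z_j$ of $f_s$ obeys $|\gamma-z_j|\ge\eta-y_j\ge\eta-1$. Hence by \eqref{sums},
$$\Big|\frac d{ds}m_s(\gamma(s))\Big|=|m_s''(\gamma)|\le\sum_j\frac2{|\gamma-z_j|^3}\le\frac{2P_s(\gamma)}{(\eta-1)^2}=\frac d{ds}\,\frac1{\eta-1}.$$
It follows that $m_s(\gamma(s))$ varies by at most $\frac1{y-1}$ along the curve. In particular $\gamma'$ is bounded, so $\gamma$ stays in a compact part of the half-plane above the strip and exists down to $s=0$. Take $z_0\coloneqq\gamma(0)$. Integrating the last display gives \eqref{char1}, and integrating $|\gamma'|\le2(|m_0(z_0)|+\frac1{y-1})$ gives \eqref{char2}.
\end{proof}

\begin{corollary}[Upper and lower bounds persist]\label{persist}
Let $f$ be admissible, and suppose that
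\begin{equation}\label{growth}
|m_0(z)|\le\tfrac12\log|z|+6\qquad\text{whenever }y\ge2.
\end{equation}
Let $0\le t\le\frac14$.
\begin{itemize}
\item[(i)] If $R\ge10^{10}$ and $|x|\le R$, then $|m_t(x+2i)|\le\log R$.
\item[(ii)] Let $A\in\R$ and $R\ge10^{10}$. If $P_0(z)\ge A-\frac1{y-1}$ whenever $y\ge2$ and $|z|\ge0.999R$, then $P_t(z)\ge A-\frac1{y-1}$ whenever $y\ge2$ and $|z|\ge R$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $y\ge2$, and take $z_0$ from Lemma \ref{char}. By \eqref{char2} and \eqref{growth} we have $|z-z_0|\le\frac14\log|z_0|+\frac72$. Since $\log|z_0|\le|z_0|$ and $|z|\ge2$, this forces $|z_0|\le4|z|$. Therefore
$$|z-z_0|\le\tfrac14\log|z|+4,\qquad|m_t(z)|\le\tfrac12\log|z|+8,$$
where the second bound uses \eqref{char1}. Claim (i) follows because $\log R>23$. In (ii) we have $|z_0|\ge0.999|z|\ge0.999R$, and so \eqref{char1} gives
\[P_t(z)\ge\Big(A-\frac1{y_0-1}\Big)-\Big(\frac1{y-1}-\frac1{y_0-1}\Big)=A-\frac1{y-1}.\qedhere\]
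\end{proof}

\section{Moving barriers}\label{barrier-sec}

We do not look for one barrier that lasts for the whole evolution. We use many short-lived barriers, each slightly behind the previous one. There is so much room that very wasteful estimates suffice.

\begin{lemma}[Short-lived barrier]\label{barrier}
Let $f$ be admissible, let $x_0\in\R$ and $B\ge2$, and suppose that $|m_0(x+2i)|\le B$ whenever $|x-x_0|\le1$. Then there is $x\in(x_0-1,x_0+1)$ such that $f_t$ has no zero with real part $x$ for any $0\le t\le\tau\coloneqq(120B^2)^{-2}$.
\end{lemma}

\begin{proof}
A zero $z_j$ of $f$ with $|x_j-x_0|\le1$ contributes at least $\min_{1\le h\le3}\frac h{1+h^2}=\frac3{10}$ to $P_0(x_0+2i)$. So there are at most $\frac{10}3B\le4B-1$ such zeroes. Their real parts cut $[x_0-1,x_0+1]$ into at most $4B$ intervals. Let $x$ be the midpoint of a longest one. Then $|x-x_j|\ge\frac1{4B}$ for every zero of $f$.

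Let $z=x+iy$ with $|y|\le1$, and put $z^*\coloneqq x+2i$. By Lemma \ref{basic} it suffices to show that $f_t(z)\ne0$. We have
$$|z^*-z_j|\le|z-z_j|+3\le13B|z-z_j|,\qquad\sum_j|z^*-z_j|^{-2}\le P_0(z^*)\le B.$$
Hence
$$\sum_j|z-z_j|^{-2}\le169B^3,\qquad|m_0(z)|\le|m_0(z^*)|+\sum_j\frac3{|z-z_j||z^*-z_j|}\le40B^2.$$
For $w\in\C$, the product \eqref{had} gives
$$\frac{f(z+w)}{f(z)}=e^{m_0(z)w}\prod_j(1+a_j)e^{-a_j},\qquad a_j\coloneqq\frac w{z-z_j}.$$
Now $|(1+a)e^{-a}-1|\le\int_0^{|a|}re^r\,dr\le e^{|a|^2}-1$, because $e^r\le2e^{r^2}$. Using the inequality $|\prod b_j-1|\le\prod(1+|b_j-1|)-1$, we conclude that
$$\Big|\frac{f(z+w)}{f(z)}-1\Big|\le\exp\big(40B^2|w|+169B^3|w|^2\big)-1.$$
Take $w=2i\sqrt t\,v$ with $0\le t\le\tau$, so that $|w|\le|v|/(60B^2)$. The exponent is then at most $\frac23|v|+\frac1{18}v^2\le\frac14+\frac12v^2$. Inserting this into \eqref{flow} yields
\[\Big|\frac{f_t(z)}{f(z)}-1\Big|\le\sqrt2\,e^{1/4}-1<1.\qedhere\]
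\end{proof}

\begin{proposition}[Non-real zeroes advance slowly]\label{confine}
Let $f$ be admissible and obey \eqref{growth}. Let $R\ge6\times10^{10}$ and $[a,b]\subset[-R,R]$, and suppose that all zeroes of $f$ with real part in $[a,b]$ are real. Then for $0\le t\le\frac14$, all zeroes of $f_t$ with real part in $[a+0.047R,\,b-0.047R]$ are real.
\end{proposition}

\begin{proof}
Put $B\coloneqq\log R$ and $\tau\coloneqq(120B^2)^{-2}$. Suppose that at some time $t\in[0,\frac14]$, all zeroes of $f_t$ with real part in an interval $[a',b']\subset[-R,R]$ of length at least $4$ are real. We claim that the same holds for the interval $[a'+2,b'-2]$ at all times in $[t,t+\tau]$.

By Corollary \ref{persist}(i), we may apply Lemma \ref{barrier} to $f_t$ with $x_0=a'+1$ and with $x_0=b'-1$. This gives two vertical lines that contain no zeroes during $[t,t+\tau]$. Let $t^*$ be the supremum of those $t'\in[t,t+\tau]$ for which all zeroes between the lines are real throughout $[t,t']$. By Hurwitz's theorem, the zeroes of $f_{t^*}$ between the lines are real. There are finitely many of them. At slightly later times every zero between the lines is close to one of these, and is therefore real by Lemma \ref{split}(i). Thus $t^*=t+\tau$, which proves the claim.

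We cover $[0,\frac14]$ by at most $3600B^4+1$ such steps. Each endpoint moves in total by at most
$$7200\log^4R+2\le0.047R.$$
To check this inequality it suffices to take $R=6\times10^{10}$, where $\log R<25$ and $7200\times25^4+2<2.82\times10^9$.
\end{proof}

\section{Proof of Theorem \ref{crit}}\label{crit-sec}

Let $T$ and $k$ be as in Theorem \ref{crit}, and set
$$X\coloneqq2T,\qquad A\coloneqq\frac{\sqrt5(k+1)+1}4=\frac{\sqrt5}4k+\frac1{\sqrt5-1}.$$
On $[0,1]$ we have $V(u)\ge2+(k-2)u$, and so
\begin{equation}\label{crude}
t_k\le\frac{\log(k/2)}{k-2}\le\frac{\log4}6<\frac14.
\end{equation}

\subsection{Finitely many non-real zeroes}

We begin with a statement that does not involve $\zeta$.

\begin{proposition}[Criterion for real zeroes]\label{finite}
Let $f$ be an admissible function with finitely many non-real zeroes. Assume the following:
\begin{itemize}
\item[(i)] All zeroes of $f$ with $|x|\le X$ are real.
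\item[(ii)] The bound \eqref{growth} holds.
\item[(iii)] One has $P_0(z)\ge A-\frac1{y-1}$ whenever $y\ge2$ and $|z|\ge0.95X$.
\end{itemize}
Then $f_{t_k}$ has only real zeroes.
\end{proposition}

\begin{proof}
Apply Proposition \ref{confine} to the interval $[-X,X]$, and also to the intervals $[R/2,R]$ for all large $R$. Since $f_t$ is even, we find $R_1$ such that every non-real zero of $f_t$ with $0\le t\le t_k$ satisfies
$$0.953X\le|x|\le R_1.$$
For such $x$, Corollary \ref{persist}(ii) gives $P_t(x+i\sqrt5)\ge A-\frac1{\sqrt5-1}=\frac{\sqrt5}4k$. By Lemma \ref{speed}, any simple non-real zero of maximal imaginary part therefore obeys
\begin{equation}\label{ode}
\frac d{dt}y^2\le-V(y^2).
\end{equation}

Put $J(y)\coloneqq\int_0^{y^2}\frac{du}{V(u)}$ for $0\le y\le1$, so that $J(1)=t_k$. Suppose that $f_{t_k}$ has a zero with imaginary part $y_1>0$. Choose $0<\lambda<1$ with $\lambda t_k+J(y_1)>t_k$, and maximise $\lambda t+J(y)$ over the compact set
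$$\{(t,z):0\le t\le t_k,\ f_t(z)=0,\ y\ge0,\ |x|\le R_1\}.$$
This set contains every zero in the upper half-plane at every time in $[0,t_k]$. The maximum exceeds $t_k$, so it is attained at a point $(t,z)$ with $t>0$ and $y>0$. No zero of $f_t$ is higher than $z$.

If $z$ is a repeated zero, pass to time $t-\eps^2$ using Lemma \ref{split}(ii). This increases $J(y)$ by at least a constant multiple of $\eps$, and decreases $\lambda t$ by only $\lambda\eps^2$. If $z$ is simple, then \eqref{ode} shows that $\lambda t+J(y)$ has derivative at most $\lambda-1<0$ along this zero. In both cases a larger value occurs at an earlier time, which is a contradiction.
\end{proof}

\subsection{The estimate at time zero}

Write $m\coloneqq H_0'/H_0$ and $P\coloneqq-\Im m$.

\begin{lemma}[Initial estimate]\label{init}
For $y\ge2$ we have
$$|m(z)|\le\frac14\log|z|+4,\qquad P(z)\ge\frac14\log\frac{|z|}{4\pi}-\frac1{y-1}-\frac4{|z|}.$$
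\end{lemma}

\begin{proof}
Put $s\coloneqq\frac{1-iz}2$, which has real part $\sigma=\frac{1+y}2$. By \eqref{hoz},
$$2i\,m(z)=\frac{\xi'}\xi(s)=\frac1s+\frac1{s-1}-\frac12\log\pi+\frac12\frac{\Gamma'}\Gamma\Big(\frac s2\Big)+\frac{\zeta'}\zeta(s).$$
For $\Re w>0$, Binet's formula reads
$$\frac{\Gamma'}\Gamma(w)=\Log w-\int_0^\infty\Big(\frac1{1-e^{-r}}-\frac1r\Big)e^{-wr}\,dr.$$
The bracket increases from $\frac12$ to $1$, so an integration by parts bounds the integral by $1/|w|$ in magnitude. Next,
$$-\zeta'(\sigma)=\sum_{l\ge1}\log\Big(1+\frac1l\Big)\sum_{n>l}n^{-\sigma}\le\sum_{l\ge1}\frac1l\cdot\frac{l^{1-\sigma}}{\sigma-1}=\frac{\zeta(\sigma)}{\sigma-1}.$$
The Euler product then gives $|\frac{\zeta'}\zeta(s)|\le-\frac{\zeta'}\zeta(\sigma)\le\frac2{y-1}$. Since $|s|\ge|z|/2$ and $|s-1|\ge|z|/4$, we obtain
$$\Big|i\,m(z)-\frac14\Log\frac s{2\pi}\Big|\le\frac1{y-1}+\frac4{|z|}\le3.$$
The lower bound follows, as $P=\Re(im)$. For the upper bound, note that $\frac32\le|s|\le\frac34|z|$, so that $|\Log\frac s{2\pi}|\le\log|z|+1+\frac\pi2$.
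\end{proof}

If $|z|\ge0.95X$, then $\frac{|z|}{4\pi}\ge\frac{17.1}{2\pi e}\cdot\frac{eT}{18}\ge1.001e^{4A}$, because $2\pi e<17.08$. Hence
\begin{equation}\label{strict}
P(z)\ge A-\frac1{y-1}+10^{-4}\qquad\text{whenever }y\ge2\text{ and }|z|\ge0.95X.
\end{equation}

\subsection{Passage to the limit}

For $N\ge X$, define $f^{(N)}$ by taking the product \eqref{had} for $H_0$ and replacing each zero $z_j$ with $|x_j|>N$ by its real part $x_j$. These zeroes have $|x_j|\ge|z_j|/2$, so $f^{(N)}$ is bounded by \eqref{major}. It is admissible, it has finitely many non-real zeroes, and it tends to $H_0$ locally uniformly as $N\to\infty$. We check the hypotheses of Proposition \ref{finite} for large $N$. Hypothesis (i) is the assumption of Theorem \ref{crit}.

Let $m^{(N)}$ be the logarithmic derivative of $f^{(N)}$, and let $P^{(N)}\coloneqq-\Im m^{(N)}$. For $y\ge2$, moving one conjugate pair changes the logarithmic derivative by an amount of magnitude
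$$\Big|\frac2{z-x_j}-\frac1{z-z_j}-\frac1{z-\bar z_j}\Big|=\frac{2y_j^2}{|z-x_j||z-z_j||z-\bar z_j|}\le\frac12\Big(\frac1{|z-z_j|^2}+\frac1{|z-\bar z_j|^2}\Big).$$
Summing and using \eqref{sums}, we get $|m^{(N)}-m|\le\frac12P$ for $y\ge2$. In particular $|m^{(N)}|\le\frac32|m|$, and Lemma \ref{init} gives hypothesis (ii).

We also get $P^{(N)}\ge\frac12P$. By Lemma \ref{init}, this gives hypothesis (iii) for $|z|\ge R_2$, with some $R_2$ independent of $N$. On the compact set where $y\ge2$ and $0.95X\le|z|\le R_2$, the functions $P^{(N)}$ converge uniformly to $P$. So by \eqref{strict}, hypothesis (iii) holds there too once $N$ is large.

Proposition \ref{finite} now shows that $f^{(N)}_{t_k}$ has only real zeroes for large $N$. These functions tend to $H_{t_k}$ locally uniformly. By Hurwitz's theorem $H_{t_k}$ has only real zeroes, that is, $\Lambda\le t_k$. This proves Theorem \ref{crit}. \qed

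\section{The upper bound for the de Bruijn--Newman constant}\label{final-sec}

We now prove Theorem \ref{main}. Take $T=3.06\times10^{10}$ and $k=8.5$. Then
$$\log\frac T{18}=\log(1.7\times10^9)>21.25>9.5\sqrt5,$$
so Theorems \ref{platt-thm} and \ref{crit} give $\Lambda\le t_{8.5}$. For $u\ge0$, a comparison of coefficients shows that
$$(5-u)V(u)=10+32.5u-8.5u^2\ge8.5\,(u+0.286)(4.109-u).$$
By partial fractions,
\begin{align*}
t_{8.5}&\le\frac1{8.5\times4.395}\int_0^1\Big(\frac{5.286}{u+0.286}+\frac{0.891}{4.109-u}\Big)\,du\\
&=\frac1{37.3575}\Big(5.286\log\frac{1.286}{0.286}+0.891\log\frac{4.109}{3.109}\Big).
\end{align*}
The two logarithms are less than $1.505$ and $0.28$ respectively. Therefore
\[\Lambda\le\frac{8.205}{37.3575}<0.22,\]
and Theorem \ref{main} follows. \qed

\begin{remark}[Greater heights]
With the height $T=3\times10^{12}$ verified in \cite[Theorem 1]{pt}, we may take $k=10.5$. The first inequality in \eqref{crude} then gives $\Lambda\le\frac{\log5.25}{8.5}<0.196$. Thus the bound $\Lambda\le0.2$ of \cite{pt} also follows without the computations of \cite{polymath}. For large $T$, Theorem \ref{crit} gives $\Lambda\le(\sqrt5+o(1))\frac{\log\log T}{\log T}$. This is weaker, by a factor of order $\log\log T$, than the bound anticipated in \cite[\S10]{polymath}.
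\end{remark}

\end{document}
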